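\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\diag}{diag}

\title{Counting the constraints on\\ geometrically continuous splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article gives a short proof of Vidunas' dimension formula for $G^1$ splines
on surfaces glued from rectangles and triangles. The topology and the rational
gluing data are arbitrary, and the bound on the degree is the original one.
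Instead of building a basis, we compute the rank of the continuity constraints.
Three constraints are redundant at each interior vertex, one more is redundant at
each crossing vertex, and one polynomial equation on each edge shows that there
are no other dependencies.\\

\noindent{\bf Keywords.} $G^1$ splines, Dimension formula, Continuity constraints.
\end{abstract}

\section{Introduction}

Smooth surfaces of arbitrary topology are commonly modeled by polynomial patches
that join with geometric continuity \cite{DeRose}, \cite{Hahn}. Once the gluing
data is fixed, the coordinate functions of such a surface range over a linear
space of {\em $G^1$ splines}. For surfaces glued from rectangles and triangles,
Vidunas \cite[Theorem 5.12]{Vid} determined the dimension of this space in all
degrees from an explicit bound onwards. Mourrain, Vidunas and Villamizar
\cite[Theorem 6.3]{MVV} gave a companion formula, with the degree bound expressed
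by a separability property of the edges.

Both proofs split the spline space into parts attached to vertices, edges and
polygons, as Morgan and Scott \cite{MS} did for planar triangulations. In
\cite{Vid} this takes several stages. The splines along an edge are counted from
the structure and the Hilbert function of a syzygy module. Their possible jets at
one end of the edge are determined. The jets at the two ends are shown to be
independent. Finally, the compatible jets around each vertex are counted and lifted
to global splines. The same plan is followed for B-spline patches in \cite{BMV},
\cite{BMX}. Mantzaflaris, Mourrain, Villamizar and Yuan \cite{MMVY} express the
dimension through the homology of a chain complex, and evaluate that homology for
particular configurations.

Our proof counts equations and does not construct any splines. A piecewise
polynomial has two {\em defects} on each interior edge, which measure the failure
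of its values and its derivatives to match. We first ask that the defects vanish
to orders three and two, respectively, at the ends of the edge. These equations
split into one block for each vertex, and each block is triangular apart from at
most five equations. We then show that the remaining part of the defects can be
prescribed freely. The formula follows from the rank--nullity theorem. We need no
Hilbert function of the syzygy module, no separation of vertices and no lifting of
jets to splines. The correction terms for joining edges, which are carried through
\cite{Vid} and cancel at the end, do not arise.

Counting constraints and their redundancies at vertices is the idea behind Strang's
conjecture on planar $C^1$ splines \cite{Strang}. It was developed homologically by
Billera \cite{Billera} and by Schenck and Stillman \cite{SS}. We keep two short
computations from the earlier proofs: the identity at a crossing vertex
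\cite[Theorem 2.18]{Vid}, \cite[\S 2.3]{MVV}, and the choice of a syzygy with a
non-zero integral \cite[Lemmas 5.6, 5.9]{Vid}. We also use cancellation of leading
vectors, a standard step in computing $\mu$-bases \cite{CW}. All of these are
carried out in full below.

Section \ref{sec:glue} recalls the definitions. Section \ref{sec:constraints}
proves three lemmas, concerning polygons, vertices and edges. Section
\ref{sec:formula} deduces the dimension formula and gives two examples, and Section
\ref{sec:concl} comments on the hypotheses.

\section{Geometrically continuous splines}
\label{sec:glue}

A {\em polygon} $\Omega$ is a triangle or a rectangle. We set $r=0$ for a triangle
and $r=1$ for a rectangle. {\em Standard coordinates} at a corner of $\Omega$ are
affine coordinates $(u,v)$ with the origin at that corner, in which $\Omega$ is
$\{u,v\ge0,\ u+v\le1\}$ or $[0,1]^2$. Let $R_k(\Omega)$ denote the space of
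polynomials of degree $\le k$ on a triangle, or of bidegree $\le(k,k)$ on a
rectangle. We use the convention $\deg 0=-\infty$.

\begin{definition}
A {\em polygonal surface} $\cM$ is a finite collection of polygons, with some
disjoint pairs of sides identified by affine bijections. The two sides of a pair
are distinct, but they may belong to the same polygon. The pairs are the
{\em interior edges}, and the unpaired sides are the {\em boundary edges}.
A {\em vertex} is a class of identified corners. Its corners form either a cycle
(an {\em interior vertex}) or a chain that begins and ends at boundary edges
(a {\em boundary vertex}). We set $R_k(\cM)=\bigoplus_\Omega R_k(\Omega)$.
\end{definition}

\subsection{Gluing along an edge}

For each interior edge $\cE$, choose an order of its two sides and an initial end.
This determines standard coordinates on the adjacent polygons $\Omega_1,\Omega_2$
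in which the identification is $(u,0)\mapsto(u,0)$. Let $r_1,r_2$ be the values of
$r$ for these polygons. The {\em gluing data} on $\cE$ is a pair of rational
functions $\beta=b/a$, $\gamma=c/a$, where $a,b,c\in\RR[u]$ have no common factor,
$a$ has no zero in $[0,1]$, and $\gamma<0$ on $[0,1]$.

\begin{definition}
Let $g\in R_k(\cM)$ have the components $g_1,g_2$ on $\Omega_1,\Omega_2$.
Its {\em defects} on $\cE$ are the polynomials
\begin{equation} \label{eq:defects}
\phi_\cE=(g_1-g_2)\big|_{v=0},\qquad
\psi_\cE=\big(a\,\partial_vg_1-b\,\partial_ug_2-c\,\partial_vg_2\big)\big|_{v=0}.
\end{equation}
The {\em spline space} $S^1_k(\cM)$ consists of those $g$ whose defects are all
zero. The five {\em end conditions} at an end of $\cE$ require that
$\phi_\cE,\phi'_\cE,\phi''_\cE,\psi_\cE,\psi'_\cE$ vanish there.
\end{definition}

The splines and the end conditions do not depend on our two choices. Indeed, put
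$\chi=\psi/a$ and $s_j=1-r_j$. Exchanging the sides, or starting from the other
end, replaces $(\beta,\gamma;\phi,\chi)$ by
\[
\Big(-\frac{\beta}{\gamma},\,\frac1\gamma;\,-\phi,\,\frac{\beta\phi'-\chi}{\gamma}\Big)
\qquad\mbox{or}\qquad
\big(s_1-s_2\gamma-\beta,\,\gamma;\,\phi,\,\chi-s_1\phi'\big)\big|_{u\mapsto 1-u},
\]
respectively. In the second case $(\partial_u,\partial_v)$ becomes
$(-\partial_u,\partial_v-s_j\partial_u)$ on $\Omega_j$.

\subsection{Gluing around a vertex}
\label{sec:around}

Number the corners at a vertex consecutively by $1,\ldots,n$. At an interior vertex
the indices are read modulo $n$. Choose standard coordinates at these corners so
that the side $v=0$ of corner $i$ is glued to the side $u=0$ of corner $i-1$.
Write the gluing data of this edge with corner $i$ first and with the given vertex
as the initial end. Let $\beta_i,\gamma_i,\beta_i',\gamma_i'$ denote its values and
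derivatives at $0$, and put
\[
M_i=\begin{pmatrix}0&1\\ \gamma_i&\beta_i\end{pmatrix}.
\]

\begin{definition} \label{def:surface}
An interior vertex is a {\em crossing vertex} if all $\beta_i=0$. A polygonal
surface with gluing data is a {\em rational $G^1$ polygonal surface} if:
\begin{itemize}
\item[(V1)] $M_n\cdots M_1=I$ at each interior vertex.
\item[(V2)] At each crossing vertex we have $n=4$, and the numbers
$\kappa_i=\beta'_i+\gamma'_{i+1}/\gamma_{i+1}$ satisfy
$\kappa_1+\gamma_1\kappa_3=0$ and $\kappa_2+\gamma_2\kappa_4=0$.
\end{itemize}
\end{definition}

\begin{remark}
This covers all surfaces in \cite[Theorem 5.12]{Vid}. The equations in (V2), which
generalize a condition of Peters and Fan \cite{PF}, are required in
\cite[Definition 3.1]{Vid} together with (V1). That definition also forces $n=4$
when all $\beta_i=0$. In that case a product of one, two or three matrices $M_i$
has no positive diagonal entry, so $n\ge4$. Moreover
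$M_4\cdots M_1=\diag(\gamma_1\gamma_3,\gamma_2\gamma_4)$ has a positive diagonal,
which condition (B1) of \cite{Vid} forbids for $n>4$.
\end{remark}

\subsection{Syzygies and degrees}

For an interior edge $\cE$ and a triple $Z=(A,B,C)\in\RR[u]^3$, put
\begin{align*}
\sigma(Z)&=aA+bB+cC,\\
\tdeg Z&=1+\max(\deg A-r_1,\ \deg B,\ \deg C-r_2),\\
\delta(\cE)&=\max(\deg a+r_1,\ \deg b,\ \deg c+r_2).
\end{align*}
Then
\begin{equation} \label{eq:deg}
\deg\sigma(Z)\le \tdeg Z+\delta(\cE)-1.
\end{equation}
The number $t=\tdeg Z$ is the {\em twisted degree} of $Z$. If $Z\ne0$, the
coefficients of $u^{t-1+r_1}$, $u^{t-1}$, $u^{t-1+r_2}$ in $A,B,C$, respectively,
form the {\em leading vector} of $Z$.

The triples with $\sigma(Z)=0$ are the {\em syzygies}. We fix a pair of
{\em minimal generators} $Z_j=(A_j,B_j,C_j)$, $j=1,2$. By definition, these
generate the $\RR[u]$-module of syzygies and have linearly independent leading
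vectors. (Their existence is standard; see Remark \ref{rm:exist}.) Their twisted
degrees are denoted by $d_1(\cE)\le d_2(\cE)$. Since $(b,-a,0)$ is a syzygy, $B_1$
and $B_2$ are not both zero. Hence $d_2(\cE)\ge1$.

\section{Independent constraints}
\label{sec:constraints}

From now on $\cM$ is a rational $G^1$ polygonal surface, and $w=u(1-u)$.
Let $N_1^\circ$, $N_0^\circ$, $N_0^+$ denote the numbers of interior edges,
interior vertices and crossing vertices.

\subsection{Interpolation on a polygon}

\begin{lemma} \label{lm:polygon}
Let $\Omega$ be a polygon with standard coordinates $(u,v)$, and let $k\ge5$.
\begin{itemize}
\item[(i)] The derivatives of order $\le2$ of $g\in R_k(\Omega)$ can be prescribed
arbitrarily at all corners at once.
\item[(ii)] Let $p,q\in\RR[u]$ with $\deg p\le k-6$ and $\deg q\le k-5+r$. There is
$g\in R_k(\Omega)$ such that $(g,\partial_vg)=(w^3p,w^2q)$ on the side $v=0$, and
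$g$ vanishes with its gradient on the other sides.
\end{itemize}
\end{lemma}
\begin{proof}
Put $K=1-u-v$ for a triangle, and $K=(1-u)(1-v)$ for a rectangle. The products of
$K^3$ with polynomials of degree $\le2$ lie in $R_5(\Omega)$. They have arbitrary
$2$-jets at the origin, where $K=1$, and zero $2$-jets at the other corners.
Summing over the corners gives (i).

For (ii), put $L=uK$. It vanishes on the other sides and equals $w$ on $v=0$, and
$\partial_vL$ is a polynomial in $u$ of degree $1+r$. Take
$g=L^3p+vL^2\,(q-3p\,\partial_vL)$.
\end{proof}

\subsection{Constraints at the vertices}

Let $T_k\subset R_k(\cM)$ be the subspace defined by the end conditions at both
ends of all interior edges.

\begin{lemma} \label{lm:vertex}
For $k\ge5$, the codimension of $T_k$ equals $10N_1^\circ-3N_0^\circ-N_0^+$.
\end{lemma}
\begin{proof}
There are $10N_1^\circ$ end conditions. Each involves only the $2$-jets at the
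corners of one vertex, and the jets are independent unknowns by Lemma
\ref{lm:polygon}(i). So we can count the redundant conditions one vertex at a time.

In the coordinates of \S\ref{sec:around}, let $e_i,x_i,y_i,X_i,Y_i,z_i$ be the
values of $g$, $\partial_ug$, $\partial_vg$, $\partial_u^2g$, $\partial_v^2g$,
$\partial_u\partial_vg$ at corner $i$. The end conditions between the corners $i-1$
and $i$ are
\begin{align}
e_i&=e_{i-1},\qquad
\begin{pmatrix}x_i\\ y_i\end{pmatrix}=M_i\begin{pmatrix}x_{i-1}\\ y_{i-1}\end{pmatrix},
\label{eq:first}\\
X_i&=Y_{i-1}, \label{eq:pure}\\
z_i-\gamma_iz_{i-1}&=\beta_iY_{i-1}+\gamma_i'x_{i-1}+\beta_i'y_{i-1}.
\label{eq:mixed}
\end{align}
The equations with $i=2,\ldots,n$ are independent, since they successively
determine $e_i,x_i,y_i,X_i,z_i$. At a boundary vertex there are no others.

At an interior vertex we add the five equations with $i=1$. The three equations
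\eqref{eq:first} follow from the earlier ones by (V1). The unknowns $X_1$ and $Y_n$
have not occurred so far. Equation \eqref{eq:pure} is the only one containing
$X_1$, so it is independent of all the others. If the vertex is not crossing, we
number the corners so that $\beta_1\ne0$. Then \eqref{eq:mixed} contains $Y_n$, and
exactly three equations are redundant.

At a crossing vertex, (V1) says that $\gamma_1\gamma_3=\gamma_2\gamma_4=1$.
By \eqref{eq:first}, the pairs $(x_i,y_i)$ with $i=0,1,2,3$ have the form $(x,y)$,
$(y,\gamma_1x)$, $(\gamma_1x,\gamma_2y)$, $(\gamma_2y,x)$. Add the equations
\eqref{eq:mixed} for $i=1,2,3,4$ with the non-zero weights
$\gamma_3,\ \gamma_3\gamma_4,\ \gamma_4,\ 1$. All $z_i$ cancel, and the sum is
\begin{equation} \label{eq:cross}
0=\gamma_4(\kappa_2+\gamma_2\kappa_4)\,x+\gamma_3(\kappa_1+\gamma_1\kappa_3)\,y.
\end{equation}
This holds identically by (V2). Hence exactly four equations are redundant.
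\end{proof}

\subsection{Constraints along an edge}

\begin{lemma} \label{lm:edge}
Let $\cE$ be an interior edge, and let $m\ge\max(2d_1(\cE)-1,\,d_2(\cE))$.
For each $f\in\RR[u]$ of degree $\le m+\delta(\cE)-1$ there is a triple $Z=(A,B,C)$
with
\[
\sigma(Z)=f,\qquad \tdeg Z\le m,\qquad \int_0^1w^2B\,du=0.
\]
\end{lemma}
\begin{proof}
We omit $\cE$ from the notation. For a triple $Z$ of twisted degree $t$, the
coefficient of $u^{t+\delta-1}$ in $\sigma(Z)$ is a linear form $\lambda$ in the
leading vector of $Z$. The coefficients of $\lambda$ are those of $u^{\delta-r_1}$,
$u^\delta$, $u^{\delta-r_2}$ in $a,b,c$. Thus $\lambda$ is independent of $t$, and
it is non-zero by the definition of $\delta$. The leading vectors of $Z_1,Z_2$ lie
in the plane $\ker\lambda\subset\RR^3$, so they span it.

Assume $f\ne0$, as otherwise we take $Z=0$. Since $a,b,c$ have no common factor,
the equation $\sigma(Z)=f$ has solutions. Take one of least twisted degree $t$.
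If $t>m$, its leading vector lies in $\ker\lambda$. Subtracting a real linear
combination of $u^{t-d_1}Z_1$ and $u^{t-d_2}Z_2$ then lowers the twisted degree,
a contradiction. Hence $t\le m$.

To make the integral vanish, it suffices to have one syzygy of twisted degree
$\le m$ with a non-zero integral, and to subtract a real multiple of it from $Z$.
If $B_1\ne0$, take $B_1Z_1$. Its twisted degree is at most $2d_1-1$, and
$\int_0^1w^2B_1^2\,du>0$. If $B_1=0$, take $Z_2$. In this case $B_2$ divides $a$,
because $(b,-a,0)$ is a combination of $Z_1,Z_2$. So $B_2$ has no zero in $[0,1]$,
and $\int_0^1w^2B_2\,du\neq0$.
\end{proof}

\section{The dimension formula}
\label{sec:formula}

Let $N_\Box$, $N_\Delta$, $N_0$, $N_1^\partial$ count the rectangles, triangles,
vertices and boundary edges of $\cM$. Put $\delta(\cM)=\sum_\cE\delta(\cE)$, where
$\cE$ runs over the interior edges.

\begin{theorem}[{Vidunas \cite[Theorem 5.12]{Vid}}] \label{th:main}
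Let $\cM$ be a rational $G^1$ polygonal surface. Suppose that
$k\ge\max(2d_1(\cE)+3,\,d_2(\cE)+4)$ for every interior edge $\cE$. Then
\begin{align}
\dim S^1_k(\cM)={}&3N_0+N_0^+-\delta(\cM)+\big(k-\tfrac52\big)N_1^\partial \nonumber\\
&+(k^2-2k-1)\,N_\Box+\frac{k^2-3k-1}{2}\,N_\Delta. \label{eq:main}
\end{align}
\end{theorem}
\begin{proof}
We prove the formula in the form
\begin{equation} \label{eq:count}
\dim S^1_k(\cM)=\dim R_k(\cM)-\sum_\cE\big(2k+1+\delta(\cE)\big)+3N_0^\circ+N_0^+.
\end{equation}
This is trivial if there are no interior edges. Otherwise $k\ge d_2(\cE)+4\ge5$.

The defects of any $g\in R_k(\cM)$ satisfy $\deg\phi_\cE\le k$ and, by
\eqref{eq:deg}, $\deg\psi_\cE\le k+\delta(\cE)-1$. For $g\in T_k$ they therefore
have the form
\begin{equation} \label{eq:rest}
(\phi_\cE,\psi_\cE)=(w^3p,\,w^2f),\qquad
\deg p\le k-6,\quad \deg f\le k+\delta(\cE)-5.
\end{equation}
The pairs \eqref{eq:rest} form a space $U_\cE$ of dimension $2k-9+\delta(\cE)$.
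Taking all defects gives a linear map
\[
D:T_k\longrightarrow\bigoplus_\cE U_\cE,\qquad \ker D=S^1_k(\cM).
\]

We claim that $D$ is surjective. Fix one edge $\cE$ and a pair \eqref{eq:rest}.
Let $(A,B,C)$ be the triple that Lemma \ref{lm:edge} gives for $f$ and $m=k-4$.
The antiderivative of $w^2B$ that vanishes at $0$ also vanishes at $1$. Its
derivative is divisible by $w^2$, so it equals $w^3h$ with $\deg h\le k-6$.
Lemma \ref{lm:polygon}(ii) gives $g_1\in R_k(\Omega_1)$ and $g_2\in R_k(\Omega_2)$
such that, on $v=0$,
\[
(g_1,\partial_vg_1)=\big(w^3(p-h),\,w^2A\big),\qquad
(g_2,\partial_vg_2)=\big(-w^3h,\,-w^2C\big).
\]
Extend each by zero to the other polygons, and let $g\in R_k(\cM)$ be their sum.
Each summand vanishes with its gradient on every side except its own, so the two do
not interfere even if $\Omega_1=\Omega_2$. Since $\partial_ug_2=-w^2B$ on $v=0$,
the defects of $g$ on $\cE$ are $w^3p$ and $w^2(aA+bB+cC)=w^2f$. Its defects on all
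other edges are zero. In particular $g\in T_k$, and the claim follows.

Hence $\dim S^1_k(\cM)=\dim T_k-\sum_\cE(2k-9+\delta(\cE))$, and Lemma
\ref{lm:vertex} gives \eqref{eq:count}. To obtain \eqref{eq:main}, substitute
\begin{gather*}
\dim R_k(\cM)=(k+1)^2N_\Box+\tfrac12(k+1)(k+2)N_\Delta,\\
2N_1^\circ=4N_\Box+3N_\Delta-N_1^\partial,\qquad N_0^\circ=N_0-N_1^\partial.
\end{gather*}
The last identity holds because exactly two ends of boundary edges lie at each
boundary vertex.
\end{proof}

\begin{remark} \label{rm:exist}
The reduction step in Lemma \ref{lm:edge} also shows that the minimal generators in
the statement exist. Among the syzygies $(b,-a,0)$, $(c,0,-a)$, $(0,c,-b)$, take
the two that contain a chosen polynomial attaining the maximum in $\delta(\cE)$.
They have independent leading vectors. So we can choose a non-zero syzygy $Z_1$ of
least twisted degree, and then a syzygy $Z_2$ of least twisted degree among those
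whose leading vector is independent of that of $Z_1$. Cancelling leading vectors
against multiples of $Z_1,Z_2$ reduces every syzygy to zero.
\end{remark}

\begin{example}
For $C^1$ splines on a planar triangulation the gluing data is constant. Then
$\delta(\cE)=0$ and $d_1(\cE)=d_2(\cE)=1$. For $k\ge5$, formula \eqref{eq:count}
gives the dimension
$\binom{k+2}{2}N_\Delta-(2k+1)N_1^\circ+3N_0^\circ+N_0^+$
found by Morgan and Scott \cite{MS}.
\end{example}

\begin{example}
The pruned octahedron of \cite[\S 6]{Vid} is a closed surface with one rectangle,
six triangles and six vertices, four of them crossing. Its gluing data has $a=1$
and $c=-1$, with $b=2u$ on nine edges and $b=2u+u^2$ on two. Thus $\delta(\cM)=13$,
$d_1(\cE)=1$ and $d_2(\cE)\le3$. There are $4k^2+11k+7$ unknowns and $22k+24$
constraints. For $k\ge7$ exactly $3\cdot6+4=22$ constraints are redundant. The
dimension is $4k^2-11k+5$, in agreement with the basis computed there.
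\end{example}

\section{Conclusions and perspectives}
\label{sec:concl}

Formula \eqref{eq:count} is Strang's count, with $\delta(\cE)$ additional
constraints on each interior edge. The two kinds of hypotheses enter its proof
separately. Apart from ensuring $k\ge5$, the degree bound is used only to apply
Lemma \ref{lm:edge}. Conditions (V1) and (V2) are used only in Lemma
\ref{lm:vertex}, so other gluing data can be handled by recomputing the rank of
\eqref{eq:first}--\eqref{eq:mixed}. For instance, if the equations in (V2) fail at
a crossing vertex with four corners, then \eqref{eq:cross} is a genuine constraint.
The theorem remains true with that vertex left out of $N_0^+$.

The argument gives the dimension without giving a basis. For locally supported
bases, and for particular surfaces in degrees below the bound of Theorem
\ref{th:main}, we refer to \cite{Vid} and \cite{MVV}.

\end{document}
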